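# Frieze varieties of wild quivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The frieze variety of an acyclic quiver is the Zariski closure of an orbit of the cluster automorphism given by the Auslander–Reiten translation. We determine this variety for every wild quiver: it has at most two components, and they are linear subspaces in the coordinates of a suitable cluster. We also find the periodic rational functions of the cluster automorphisms of wild acyclic cluster algebras, and prove the Zariski dense orbit conjecture for these automorphisms.

## 1. Introduction

Assem, Schiffler and Shramchenko [ASS] showed that the direct cluster automorphisms of an acyclic cluster algebra come from automorphisms of the transjective component of its cluster category. Questions about such an automorphism can therefore be transferred to a translation quiver. We apply this idea to a question which [ASS] does not consider: which polynomial relations hold along an orbit?

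Let $Q$ be a connected acyclic quiver with points $1,\dots,n$. A *positive frieze* is a family of positive real numbers $a_i(t)$, $t\in\mathbb Z$, such that
$$a_i(t)\,a_i(t+1)=1+\prod_{i\to j}a_j(t)\prod_{j\to i}a_j(t+1).$$
The *unit frieze* is the one with $a_i(0)=1$ for all $i$. Lee, Li, Mills, Schiffler and Seceleanu [LLMSS] defined the *frieze variety* $X(Q)\subset\mathbb C^n$ as the Zariski closure of its points $(a_1(t),\dots,a_n(t))$, $t\ge0$. They proved that $X(Q)$ has dimension $0$ in Dynkin type, $1$ in euclidean type, and at least $2$ in wild type.

Igusa and Schiffler [IS] allowed other initial values, showed that the components are permuted cyclically, and found equations in examples with symmetries. To our knowledge, the dimension, the number of components and the equations of $X(Q)$ have remained unknown for a general wild quiver. Our first theorem gives all three.

**Theorem 1.1.** *Let $Q$ be wild and let $a$ be its unit frieze. Let $d$ be the number of different sequences among*
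$$\big(a_i(t)\,a_i(t+1)\big)_{t\in\mathbb Z},\qquad 1\le i\le n,$$
*where sequences differing by a shift of $t$ are counted once. Then $X(Q)$ has one or two irreducible components, each of dimension $d$. In the coordinates of a suitable cluster, each component is a linear subspace, defined by equations of the form $x_p=c\,x_q$.*

The number $d$ and the equations are found by a finite computation. If every point of $Q$ is a source or a sink, they are read off directly from the quiver.

Two points of the transjective component are *twins* if they have the same immediate successors, counted with multiplicities. Our second theorem concerns all cluster automorphisms.

**Theorem 1.2.** *Let $Q$ be wild and let $f$ be a cluster automorphism of infinite order of its cluster algebra. The rational functions fixed by some nonzero power of $f$ form the field generated by the ratios $x_p/x_q$, where $p$ and $q$ are twins. If no two distinct points are twins, then some point with positive rational coordinates has a Zariski dense $f$-orbit.*

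This proves, for these maps, the Zariski dense orbit conjecture as stated in [MeS]. In rank two, conserved quantities of cluster maps have been studied by complex dynamics in [GKQR].

The proof compares the two ends of the transjective component. At each end the automorphism is asymptotically monomial, as in the classical construction of Böttcher coordinates. The mutations between the ends can be ordered by a slope, and mutations of different slopes cannot cancel each other. This last argument adapts the unique factorisation by slopes of Kontsevich and Soibelman [KS]. The use of the spectral radius of the Coxeter transformation for frieze varieties comes from [LLMSS].

We prove Theorem 1.1 for all positive friezes satisfying a nondegeneracy condition (Definition 3.2), which the unit frieze always satisfies. We do not know whether this condition can be dropped for other initial values.

Section 2 introduces slopes and foldings, and Section 3 treats the growth of positive friezes. Section 4 contains the main rigidity argument. We compute the frieze varieties in Section 5 and prove Theorem 1.2 in Section 6.

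## 2. The transjective component

From now on, $Q$ is connected, acyclic and wild, and $\mathcal A$ is its cluster algebra with trivial coefficients.

### 2.1. Friezes and cluster automorphisms

The translation quiver $\Gamma=\mathbb ZQ$ has points $(i,t)$. Each arrow $i\to j$ of $Q$ gives arrows $(i,t)\to(j,t)\to(i,t+1)$. For $p=(i,t)$, we write $t(p)=t$ and $p^\pm=(i,t\pm1)$. Sums and products indexed by $p\to q$ run over arrows.

We identify $\Gamma$ with the transjective component, and with its lift to the derived category, so that $p^+=\tau^{-1}p$. Each point $p$ carries a cluster variable $x_p$, and
$$x_px_{p^+}=1+P_p,\qquad\text{where } P_p=\prod_{p\to q}x_q. \tag{2.1}$$
It follows that
$$P_pP_{p^+}=\prod_{p\to q}(1+P_q). \tag{2.2}$$

A *slice* is a convex set of points meeting each $\tau$-orbit exactly once. The variables on a slice form a cluster, and replacing a source $p$ of the slice by $p^+$ is a mutation. By [ASS, Theorem 1.1], there is a cluster automorphism $\varphi$ with $\varphi(x_p)=x_{p^+}$.

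The algebra $\mathcal A$ is finitely generated [BFZ]. Each cluster defines an open torus in the affine variety $Y=\operatorname{Spec}(\mathcal A\otimes\mathbb C)$. Positive friezes are the points $a\in Y$ at which all the values $a_p=x_p(a)$ are positive, and $\varphi$ acts by $(\varphi a)_p=a_{p^+}$.

We denote by $\mathcal X(a)$ the Zariski closure in $Y$ of $\{\varphi^ta\mid t\ge0\}$. Each of its components meets every cluster torus. For the unit frieze, $X(Q)$ is the closure in $\mathbb C^n$ of the part of $\mathcal X(a)$ lying in the initial torus.

### 2.2. Additive functions

Let $M$ be the Grothendieck group of the derived category. Every slice gives a basis of $M$. We put
$$m_p=[p]+[p^+]=\sum_{p\to q}[q].$$
An *additive function* is a homomorphism $\ell:M\to\mathbb R$, and we write $\ell(p)$ for $\ell([p])$. The Euler form gives additive functions
$$n_p(q)=\langle p^+,q\rangle=\dim\operatorname{Hom}(p^+,q)-\dim\operatorname{Hom}(q,p).$$
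As $p$ runs through a slice, the $n_p$ form a basis of $\operatorname{Hom}(M,\mathbb Z)$. If $p$ is a source of a slice, then $n_p$ vanishes on the rest of that slice, and $n_p(p^+)=1$.

Let $\sigma$ be the automorphism $[p]\mapsto[p^+]$ of $M$. It is a Coxeter transformation, so its characteristic polynomial is reciprocal. By Ringel's theorem [R], its spectral radius $\lambda$ exceeds $1$ and is a simple eigenvalue, and all other eigenvalues have smaller modulus. The following lemma is essentially in [PT].

**Lemma 2.1.** *There are additive functions $\alpha,\beta$, positive on $\Gamma$, with $\alpha\circ\sigma=\lambda\alpha$ and $\beta\circ\sigma=\lambda^{-1}\beta$. For some $\mu$ with $1<\mu<\lambda$, every additive function decomposes uniquely as*
$$\ell=A(\ell)\alpha+B(\ell)\beta+\ell',\qquad \ell'\circ\sigma^t=O(\mu^{|t|}).$$
*Moreover, $A(n_p)=c_1\beta(p)$ and $B(n_p)=-c_2\alpha(p)$ for constants $c_1,c_2>0$.*

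*Proof.* The decomposition is the spectral decomposition, so only the signs and the last two formulas need proof.

Let $b_{ij}$ be the number of arrows from $i$ to $j$, and put $K_{ij}=b_{ij}+\lambda b_{ji}$. The values at the points $(i,0)$ of an eigenfunction for $\lambda$ form an eigenvector of $K$ with eigenvalue $1+\lambda$. For $\lambda^{-1}$, the same holds with the transpose of $K$. Since $K$ is nonnegative and irreducible, such an eigenfunction is positive as soon as it is nonnegative and nonzero.

We have $n_p(q)\ge0$ for $t(q)\gg0$. Hence $\lim_{t\to\infty}\lambda^{-t}n_p\circ\sigma^t$ is nonnegative, and it is nonzero for some $p$. This gives $\alpha$ and shows that $A(n_p)\ge0$. Dually, we obtain $\beta$ and $B(n_p)\le0$.

Finally, $p\mapsto A(n_p)$ is a nonzero additive function. Since $n_{p^+}=n_p\circ\sigma^{-1}$, it is an eigenfunction for $\lambda^{-1}$, and so a positive multiple of $\beta$. The argument for $B$ is the same. ∎

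### 2.3. Slopes and foldings

The *slope* of a point $p$ is $\theta(p)=\alpha(p)/\beta(p)$. Thus $\theta(p^+)=\lambda^2\theta(p)$.

**Lemma 2.2.** *For every arrow $p\to q$ of $\Gamma$, we have $\theta(p)<\theta(q)$.*

*Proof.* The arrow lies over an arrow $e:i\to j$ of $Q$.

Suppose first that deleting $e$ disconnects $Q$, and let $U$ be the part containing $i$. View $\alpha,\beta$ as the eigenvectors of the preceding proof. Then
$$0=\sum_{u\in U}\big(\beta_u(K\alpha)_u-\alpha_u(K^{\mathsf T}\beta)_u\big)=\beta_i\alpha_j-\lambda\alpha_i\beta_j.$$
Hence the slope is multiplied by $\lambda$ along every arrow over $e$.

Otherwise $e$ lies on an unoriented cycle, possibly of length two. Starting from $p_0=p$ and $q_0=q$, we define arrows $p_r\to q_r$ over this cycle. Put $p_{r+1}=q_r^-$. Two arrows over the cycle start at $p_{r+1}$. One goes to $p_r$ and lies over the same edge as $p_r\to q_r$. Let $p_{r+1}\to q_{r+1}$ be the other one.

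Additivity on the mesh starting at $p_{r+1}$ gives
$$\alpha(q_r)-\alpha(p_r)\ \ge\ \alpha(q_{r+1})-\alpha(p_{r+1}).$$
The inequality is strict if at least three arrows start at $p_{r+1}$. This happens for some $r$, because $Q$ is connected and is not itself a cycle. Since $t(p_r)\to-\infty$, the differences tend to $0$. Therefore $\alpha(q)>\alpha(p)$. The same argument in the opposite translation quiver gives $\beta(p)>\beta(q)$. ∎

Divide the points of $\Gamma$ into *levels* $L_k$, $k\in\mathbb Z$, consisting of points of equal slope and numbered by increasing slope. There is an $h$ such that $\tau^{-1}L_k=L_{k+h}$ for all $k$. By Lemma 2.2,
$$\Sigma_k=L_k\cup\dots\cup L_{k+h-1}$$
is a slice. The points of $L_k$ are sources of $\Sigma_k$, and their immediate successors lie in $\Sigma_k\cap\Sigma_{k+1}$. In particular,
$$n_p(m_q)=0\qquad\text{for } p,q\in L_k. \tag{2.3}$$

**Definition 2.3.** A *folding* is a $\tau$-invariant equivalence relation on the points of $\Gamma$ such that equivalent points have the same slope and the same number of arrows to each class.

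One may equally ask for the same number of arrows *from* each class. A folding is determined by the partition it induces on $\Sigma_0$, so there are only finitely many. Being twins is a folding, because twins $p,q$ satisfy $m_p=m_q$.

## 3. Growth of positive friezes

Let $a$ be a positive frieze, and put $u_p=\log(1+1/P_p(a))>0$. For a slice $\Sigma$, let $\ell_\Sigma$ be the additive function equal to $\log a$ on $\Sigma$. By (2.1), replacing a source $p$ by $p^+$ adds $u_pn_p$ to $\ell_\Sigma$. We write $p\ge\Sigma$ if $\tau^tp\in\Sigma$ for some $t\ge0$.

**Proposition 3.1.** *There is an additive function $\ell_\infty$ with $A(\ell_\infty)>0$ such that, for every slice $\Sigma$,*
$$\ell_\infty=\ell_\Sigma+\sum_{p\ge\Sigma}u_pn_p. \tag{3.1}$$
*As $t(p)\to\infty$, we have $\log a_p\sim A(\ell_\infty)\alpha(p)$, and $u_p\le\exp(-c\lambda^{t(p)})$ for some $c>0$.*

*Proof.* Let $\ell_t$ correspond to the slice $\{p\mid t(p)=t\}$. For $t(q)=t\ge0$, Lemma 2.1 gives
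$$\log a_q=A(\ell_t)\alpha(q)+O\Big(\mu^t+\sum_{0\le t(p)<t}u_p\,\mu^{t-t(p)}\Big), \tag{3.2}$$
$$A(\ell_t)=A(\ell_0)+c_1\sum_{0\le t(p)<t}u_p\,\beta(p). \tag{3.3}$$

(a) *We show that $\log a_q=O(\lambda^{t(q)})$.* The unit frieze consists of positive integers, so in that case $u_p\le\log2$, and the bound follows from (3.2) and (3.3).

In general, $x_q$ is a Laurent polynomial in the initial cluster with nonnegative coefficients [LS]. By the Caldero–Chapoton formula [CK], its exponents are bounded by a constant times the dimension of the module corresponding to $q$. This dimension is $O(\lambda^{t(q)})$. Comparison with the unit frieze gives the bound.

It follows that $A(\ell_t)=\lambda^{-t}A(\ell_t\circ\sigma^t)$ is bounded. By (3.3), it has a limit $A_\infty$, and $\sum_{t(p)\ge0}u_p\lambda^{-t(p)}$ converges. Then (3.2) gives
$$\log a_q=(A_\infty+o(1))\,\alpha(q).$$

(b) *We show that $A_\infty>0$.* The numbers
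$$s_p=\log(a_pa_{p^+})=\log(1+P_p(a))$$
are positive, so $A_\infty\ge0$. Suppose that $A_\infty=0$, so that $s_p=o(\lambda^{t(p)})$. By (2.2),
$$s_p+s_{p^+}-\sum_{p\to q}s_q=u_p+u_{p^+}>0. \tag{3.4}$$
For $R>0$, put
$$\eta_p=\min\big(\sqrt{\alpha(p)\beta(p)},\,R\beta(p)\big),\qquad \gamma_q=\sum_{p\to q}\eta_p-\eta_q-\eta_{q^-}.$$

Write $v_p=(\alpha(p),\beta(p))$. By Lemma 2.2, each $v_p$ with $p\to q$ is a positive combination of $v_{q^-}$ and $v_q$. The sum of these $v_p$ is $v_{q^-}+v_q$. Since $\eta_p$ is a concave function of $v_p$, homogeneous of degree one, we get $\gamma_q\ge0$.

If $\theta(q)\le R^2$, only the square root occurs in $\gamma_q$. Then $\gamma_q$ is positive and depends only on the $\tau$-orbit of $q$. So $\gamma_q\ge\gamma$ for a constant $\gamma>0$ independent of $R$.

Multiply (3.4) by $\eta_p$ and sum over $0\le t(p)\le t$. This gives
$$\sum_{1\le t(q)\le t}\gamma_qs_q\ \le\ \sum_{t(q)=0}\sqrt{\alpha(q)\beta(q)}\;s_q+R\sum_{t(q)=t+1}\beta(q^-)s_q.$$
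The last sum tends to $0$ as $t\to\infty$. Letting then $R\to\infty$, we find that $\sum_{t(q)\ge1}s_q$ converges. Hence $P_q(a)\to0$, which contradicts $P_q(a)P_{q^+}(a)\ge1$.

(c) Now $\log P_p(a)\sim A_\infty(1+\lambda)\alpha(p)$, which gives the bound on $u_p$. Since $n_p=O(\lambda^{t(p)})$, the series (3.1) converges. Its sum is $\lim\ell_t$, whatever the slice $\Sigma$. ∎

**Definition 3.2.** The frieze $a$ is *nondegenerate* if $B(\ell_\infty)\ne0$, or if $\lambda^{-1}$ is a Galois conjugate of $\lambda$.

**Corollary 3.3.** *If $B(\ell_\Sigma)\le0$ for some slice $\Sigma$, then $a$ is nondegenerate. In particular, the unit frieze is nondegenerate.*

*Proof.* By (3.1) and Lemma 2.1, $B(\ell_\infty)<B(\ell_\Sigma)$. For the unit frieze, $\ell_0=0$. ∎

## 4. Invariant subvarieties

In this section we fix a nondegenerate positive frieze $a$.

### 4.1. The ideals of an orbit

The closure of a forward orbit under an automorphism of $Y$ is mapped onto itself, because its successive images form a descending chain of closed sets. Choose an even $N>0$ for which the closure $Z$ of $\{\varphi^{Nt}a\mid t\ge0\}$ is minimal. Every nonzero multiple of $N$ gives the same closure. A component of $Z$ through $a$ is invariant under a power of $\varphi^N$, so $Z$ is irreducible by minimality.

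Write $X^m$, $m\in M$, for the monomials of the Laurent polynomial ring $\mathbb C[M]$. Let $I_k$ be the kernel of the map
$$\mathbb C[M]\to\mathbb C(Z),\qquad X^{[p]}\mapsto x_p\quad(p\in\Sigma_k).$$
It is the prime ideal of $Z$ in the torus of $\Sigma_k$. Putting $T=\sigma^N$ and $\Lambda=\lambda^N$, we have
$$I_{k+hN}=T(I_k). \tag{4.1}$$

By (2.1), the passage from $\Sigma_{k+1}$ to $\Sigma_k$ is the substitution
$$\kappa_k(X^m)=X^m\prod_{p\in L_k}(1+X^{-m_p})^{n_p(m)}.$$
Let $D_k=\prod_{p\in L_k}(1+X^{-m_p})$, which does not vanish at $a$. By (2.3), $\kappa_k$ is an automorphism of $\mathbb C[M][D_k^{-1}]$. It carries the localisation of $I_{k+1}$ onto that of $I_k$.

Our aim is to prove that $I_k$ does not depend on $k$.

### 4.2. Initial ideals

Given an additive function $w$, let $\operatorname{in}_wf$ be the sum of the terms of $f\in\mathbb C[M]$ of largest $w$-weight. For an ideal $I$, let $\operatorname{in}_wI$ be the ideal generated by the initial forms of its elements. We use three standard facts, see [MaS, Sections 2.4–2.6 and 3.3].

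- **(G1)** Every nonzero $w$-homogeneous element of $\operatorname{in}_wI$ is the initial form of an element of $I$.
- **(G2)** $\operatorname{in}_{w+\varepsilon v}I=\operatorname{in}_v(\operatorname{in}_wI)$ for all sufficiently small $\varepsilon>0$.
- **(G3)** If $I$ is prime and $\operatorname{in}_wI$ is proper, then their zero sets have the same dimension.

We also use the ultrametric norm $\|f\|_w=\max e^{w(m)}$, the maximum being taken over the monomials $X^m$ of $f$. *Bihomogeneous* means homogeneous for both $\alpha$ and $\beta$.

**Lemma 4.1.** *The ideals*
$$J_\alpha=\operatorname{in}_\alpha I_k,\qquad J_\beta=\operatorname{in}_\beta I_k,\qquad J=\operatorname{in}_{\alpha+\beta}I_k$$
*are independent of $k$ and $T$-invariant. Moreover, $J=\operatorname{in}_\beta J_\alpha=\operatorname{in}_\alpha J_\beta$. In particular, $J$ is bihomogeneous.*

*Proof.* Each of the three weights is positive on all the $m_p$. So neither multiplication by $D_k$ nor $\kappa_k^{\pm1}$ changes initial forms. This gives the independence of $k$. By (4.1), $J_\alpha$ and $J_\beta$ are then $T$-invariant. For large $j$, (G2) gives
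$$J=\operatorname{in}_{\alpha+\beta}(T^jI_0)=T^j\operatorname{in}_{\alpha+\Lambda^{-2j}\beta}I_0=T^j\operatorname{in}_\beta J_\alpha=\operatorname{in}_\beta J_\alpha.$$
Letting $j\to-\infty$ instead gives $J=\operatorname{in}_\alpha J_\beta$. ∎

**Lemma 4.2.** *Let $\epsilon=\pm1$ and $\mathfrak b=\operatorname{in}_{\epsilon\beta}J_\alpha$. Then $J_\alpha\subset\mathfrak b$, and $\mathfrak b$ lies in the closure of $J_\alpha$ for $\|\cdot\|_{\alpha+\epsilon\beta}$. The same holds with $\alpha$ and $\beta$ exchanged.*

*Proof.* The ideal $\mathfrak b$ is $T$-invariant and has finitely many bihomogeneous generators. Each is the initial form of an $\alpha$-homogeneous element of $J_\alpha$. So there is a $c>0$ with the following property. Every bihomogeneous $g\in\mathfrak b$ differs from an element of $J_\alpha$ by terms of the same $\alpha$-weight whose $\epsilon\beta$-weight is smaller by at least $c$.

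Apply this to $T^jg$, and then apply $T^{-j}$. We obtain the same statement for $g$ with $\Lambda^jc$ in place of $c$. Hence $g$ lies in the closure of $J_\alpha$.

If a Laurent polynomial $f$ lies in this closure, its initial form for $\alpha+\epsilon\beta$ lies in $\mathfrak b$. Subtracting that form leaves an element of the closure with fewer terms. By induction, $f\in\mathfrak b$. ∎

**Lemma 4.3.**

(a) *For each $g\in J$, the distance from $g$ to $I_{jhN}$ for $\|\cdot\|_{\alpha+\beta}$ tends to $0$ as $j\to\pm\infty$.*

(b) *The ideal $J_\alpha$ vanishes at the point $e^{\ell_\infty}$ of the torus $\operatorname{Hom}(M,\mathbb C^*)$.*

*Proof.* Let $\mathbf g$ be a column of generators of $J_\alpha$, homogeneous of $\alpha$-weight $0$. By (G1), there is a column $\mathbf r$ such that $\mathbf g-\mathbf r$ has entries in $I_0$, and all monomials of $\mathbf r$ have $\alpha$-weight at most $-c<0$.

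Since $J_\alpha$ is $T$-invariant, $\mathbf g=G\cdot T(\mathbf g)$ for a matrix $G$ whose entries have $\alpha$-weight $0$. Iterating and using (4.1), we get
$$\mathbf g\equiv\mathbf r_j\pmod{I_{jhN}},\qquad\text{where } \mathbf r_j=G\cdot T(G)\cdots T^{j-1}(G)\cdot T^j(\mathbf r).$$

Every exponent $m$ occurring in $\mathbf r_j$ has the form $T^jm'+\sum_{i<j}T^im^{(i)}$. Here $m'$ and the $m^{(i)}$ lie in fixed finite sets, with $\alpha(m')\le-c$ and $\alpha(m^{(i)})=0$. Therefore
$$\alpha(m)\le-c\Lambda^j,\qquad \beta(m)=O(1),\qquad \ell_\infty(m)=A(\ell_\infty)\alpha(m)+o(\Lambda^j). \tag{4.2}$$

(a) By (4.2), $\|\mathbf r_j\|_{\alpha+\beta}\to0$. So the assertion for $j\to+\infty$ holds for all $g\in J_\alpha$, and hence for all $g$ in the closure of $J_\alpha$. This closure contains $J$ by Lemmas 4.1 and 4.2. For $j\to-\infty$, use $J_\beta$ and $T^{-1}$.

(b) Put $k=jhN$. The ideal $I_k$ vanishes at $z_j=\exp\ell_{\Sigma_k}$, so $\mathbf g(z_j)=\mathbf r_j(z_j)$. By Proposition 3.1, $\ell_{\Sigma_k}-\ell_\infty$ is $O(\exp(-c'\Lambda^j))$ for some $c'>0$. Since $A(\ell_\infty)>0$, (4.2) shows that each monomial of $\mathbf r_j$ has value at most $\exp(-c''\Lambda^j)$ at $z_j$, for large $j$ and some $c''>0$.

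The sum of the absolute values of the coefficients of $\mathbf r_j$ grows at most exponentially in $j$. Hence $\mathbf g(e^{\ell_\infty})=\lim\mathbf g(z_j)=0$. ∎

The next lemma is the only place where nondegeneracy is used.

**Lemma 4.4.** *The ideal $J$ is proper.*

*Proof.* By Lemma 4.3(b), $J_\alpha$ is proper. If $\lambda^{-1}$ is conjugate to $\lambda$, then $\alpha$ and $\beta$ are Galois conjugate up to scalars. They then have the same kernel in $M$, and so $J=J_\alpha$.

Otherwise $B(\ell_\infty)\ne0$. Let $\epsilon$ be its sign. The $T$-invariant ideal $J_\alpha$ vanishes at all the points $\exp(\ell_\infty\circ T^{-j})$, and
$$\Lambda^{-j}\,\ell_\infty\circ T^{-j}\longrightarrow B(\ell_\infty)\,\beta\qquad(j\to\infty).$$
A Laurent polynomial whose initial form for $\epsilon\beta$ is a single term cannot vanish at all these points. By (G1), the ideal $\mathfrak b=\operatorname{in}_{\epsilon\beta}J_\alpha$ is therefore proper. It is $\beta$-homogeneous and contains $J_\alpha$ by Lemma 4.2. Hence it contains $\operatorname{in}_\beta J_\alpha=J$. ∎

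### 4.3. Rigidity

**Theorem 4.5.** *We have $I_k=J$ for every $k$.*

*Proof.* Let $\widehat R$ be the completion of $\mathbb C[M]$ for $\|\cdot\|=\|\cdot\|_{\alpha+\beta}$. Its elements are the series having only finitely many terms of norm above any given positive number. Denote closures in $\widehat R$ by $\widehat I_k$ and $\widehat J$. A series lies in $\widehat J$ exactly when all its bihomogeneous components lie in $J$.

Each $\kappa_k$ extends to an isometric automorphism of $\widehat R$ with $\kappa_k(\widehat I_{k+1})=\widehat I_k$. It satisfies
$$\|\kappa_kf-f\|\le\varepsilon_k\|f\|,\qquad \varepsilon_k=\max_{p\in L_k}e^{-(\alpha+\beta)(m_p)}<1.$$
Note that $\varepsilon_k\to0$ as $k\to\pm\infty$.

Fix bihomogeneous generators $g_1,\dots,g_r$ of $J$, of weight $0$ for both $\alpha$ and $\beta$. Every $f\in\widehat J$ can be written as $\sum h_ig_i$ with $\|h_i\|\le\|f\|$.

(a) Put $\zeta_k=\max_i\operatorname{dist}(g_i,\widehat I_k)$. By Lemma 4.3(a), $\zeta_{jhN}\to0$ as $j\to\pm\infty$. We claim that
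$$\operatorname{dist}(f,\widehat J)\le\zeta_k\|f\|\qquad\text{for } f\in\widehat I_k. \tag{4.3}$$

We may assume $\zeta_k<1$. Take $\zeta$ with $\zeta_k<\zeta<1$, and $f_i\in\widehat I_k$ with $\|f_i-g_i\|\le\zeta$. The initial form of $f$ lies in $J$, so it equals $\sum h_ig_i$ with the $h_i$ homogeneous of the same weight. Subtracting $\sum h_if_i$ from $f$ removes this form and otherwise changes only terms of norm at most $\zeta\|f\|$. After finitely many repetitions, we see that all homogeneous components of $f$ of norm larger than $\zeta\|f\|$ lie in $J$. This proves (4.3).

(b) We show that $\kappa_k(\widehat J)\subset\widehat J$ for all $k$. Put $\delta_k=\max_i\operatorname{dist}(\kappa_kg_i,\widehat J)$. Then $\delta_k\le\varepsilon_k$, and
$$\operatorname{dist}(\kappa_kf,\widehat J)\le\delta_k\|f\|\qquad\text{for } f\in\widehat J. \tag{4.4}$$
Suppose that some $\delta_k$ is nonzero. Then $\delta=\max_k\delta_k$ exists, lies in $(0,1)$, and is attained finitely often. We write $f\equiv f'$ if $\operatorname{dist}(f-f',\widehat J)<\delta$. Let $g$ be one of the $g_i$.

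If $S$ is a composite of finitely many $\kappa_k$, then $Sg\equiv\sum\kappa_kg$, the sum running over the factors of $S$. We prove this by induction on the number of factors. If it holds for $S$, we can write
$$Sg=g+g'+e,\qquad g'\in\widehat J,\quad\|e\|\le\delta.$$
Here $\|g'\|<1$, because $\|Sg-g\|<1$. So $\kappa_kg'\equiv0$ by (4.4), and also $\kappa_ke\equiv e\equiv Sg$. Hence $\kappa_kSg\equiv\kappa_kg+Sg$, as required.

Choose $l=jhN$ so large that $\zeta_l<\delta$, $\zeta_{-l}<\delta$, and $\delta_k<\delta$ whenever $|k|\ge l$. The isometry
$$S=\kappa_{-l}\,\kappa_{-l+1}\cdots\kappa_{l-1}$$
maps $\widehat I_l$ onto $\widehat I_{-l}$. Take $f\in\widehat I_l$ with $\|f-g\|<\delta$. Then $Sg\equiv Sf$, and $Sf\equiv0$ by (4.3). Consequently
$$\sum_{k=-l}^{l-1}(\kappa_kg-g)\equiv0.$$

Every monomial $X^m$ of $\kappa_kg-g$ has $(\alpha(m),\beta(m))$ on the open ray through $-(\alpha(m_p),\beta(m_p))$, where $p\in L_k$. Since $\alpha(m_p)/\beta(m_p)=\lambda\theta(p)$, different $k$ give disjoint rays. As $J$ is bihomogeneous, each summand is therefore $\equiv0$ separately. This holds for all the generators $g$, contradicting the definition of $\delta$.

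(c) Let $f\in I_k$, and let $l=jhN>k$. Then $f=\kappa_k\cdots\kappa_{l-1}f'$ with $f'\in\widehat I_l$ and $\|f'\|=\|f\|$. By (a) and (b), $\operatorname{dist}(f,\widehat J)\le\zeta_l\|f\|$. Letting $j\to\infty$ gives $f\in J$.

Thus the prime ideal $I_k$ is contained in $J$. By Lemma 4.4 and (G3), their zero sets have the same dimension. So $I_k=J$. ∎

## 5. Computing the frieze varieties

### 5.1. The main theorem

Given a positive frieze $a$, we write $p\sim q$ if $P_{\tau^tp}(a)=P_{\tau^tq}(a)$ for all $t\in\mathbb Z$. Let $Z_a$ be the closure in $Y$ of the subset of the torus of $\Sigma_0$ defined by the linear equations
$$\frac{x_p}{a_p}=\frac{x_q}{a_q}\qquad(p,q\in\Sigma_0,\ p\sim q).$$
It is irreducible, and its dimension is the number $d$ of classes of $\sim$ in $\Sigma_0$.

**Theorem 5.1.** *Let $a$ be a nondegenerate positive frieze.*

(a) *The relation $\sim$ is a folding. It is the coarsest folding for which equivalent points $p,q\in\Sigma_0$ satisfy $P_p(a)=P_q(a)$.*

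(b) *For every even $s\ne0$, the closure of $\{\varphi^{st}a\mid t\ge0\}$ is $Z_a$.*

(c) *We have $\mathcal X(a)=Z_a\cup Z_{\varphi a}$. These two varieties coincide if and only if $a_p=a_q$ whenever $p\sim q$.*

*Proof.* Keep the notation of Section 4. Write $p\approx q$ if $p$ and $q$ have the same slope and $P_p=P_q$ on $Z$. This relation is invariant under $\tau^{\pm N}$. In Steps 1 and 2, a class means a class of $\approx$.

Let $V\subset\operatorname{Hom}(M,\mathbb C^*)$ be the zero set of $J$. By Theorem 4.5, $V$ is the part of $Z$ in the torus of $\Sigma_k$, for every $k$. It is therefore irreducible, and its positive points are dense. Two points $p,q\in L_k$ satisfy $p\approx q$ exactly when $X^{m_p}=X^{m_q}$ on $V$. For a class $C$, let $y_C$ be the function $X^{-m_p}$ on $V$, where $p\in C$, and put $n_C=\sum_{p\in C}n_p$.

*Step 1. The one-parameter subgroup with cocharacter $n_C$ stabilises $V$.*

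We first show that the functions $1+y_C$, for $C\subset L_k$, are multiplicatively independent. Choose a positive point $z\in V$ at which the $y_C$ take distinct values. Since $J$ is $\alpha$-homogeneous, $z\,e^{\xi\alpha}\in V$ for all $\xi\in\mathbb C$. Along this curve our functions become
$$1+y_C(z)\,e^{-b_C\xi},\qquad b_C>0.$$
Given a nontrivial monomial in them, choose $C$ occurring in it with $b_C$ maximal. The corresponding factor vanishes at $\xi=(\log y_C(z)+\pi\sqrt{-1})/b_C$. If a factor indexed by $C'$ also vanishes there, then $b_{C'}/b_C$ is an odd integer, hence equal to $1$. Then $y_{C'}(z)=y_C(z)$, so $C'=C$. Thus the monomial has a zero or a pole, and is not constant.

By Theorem 4.5, the map
$$z\mapsto z\cdot\chi(z),\qquad \chi(z)=\prod_{C\subset L_k}(1+y_C(z))^{n_C},$$
preserves $V\cap\{D_k\ne0\}$. By (2.3), it does not change the $y_C$. So $z\cdot\chi(z)^j\in V$ for all $j\ge0$.

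For $z$ outside a countable union of proper closed subsets of $V$, the numbers $1+y_C(z)$ are multiplicatively independent. The powers of $\chi(z)$ are then Zariski dense in the subtorus generated by the $n_C$. Such points $z$ are dense in $V$, so this subtorus stabilises $V$.

*Step 2. The relation $\approx$ is a folding.*

By Step 1, $p\approx q$ implies $n_C(m_p)=n_C(m_q)$ for every class $C$. If $C\subset L_k$ and $p\in\Sigma_k\setminus L_k$, then
$$n_C(m_p)=n_C(p^+)=\sum_{r\in C}\langle r,p\rangle.$$
Since $C$ and $p$ lie in one slice, this is the number $\pi(C,p)$ of paths from $C$ to $p$. It thus depends only on the class of $p$.

Let $\nu(C,p)$ be the number of arrows from $C$ to $p$. Sorting paths by their last arrow gives
$$\pi(C,p)=\nu(C,p)+\sum_{C'}\pi(C,C')\,\nu(C',p).$$
Here $C'$ runs over the classes with slope strictly between those of $C$ and $p$, and $\pi(C,C')$ is the common value of $\pi(C,-)$ on $C'$. Descending induction on the level of $C$ shows that $\nu(C,p)=\nu(C,q)$ whenever $p\approx q$. By Lemma 2.2, this accounts for all arrows ending at $p$ or $q$.

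Now (2.2) gives $P_{p^-}P_p=P_{q^-}P_q$ on $Z$, whence $p^-\approx q^-$. Since $\approx$ is invariant under $\tau^{-N}$, it is invariant under $\tau^{-1}$ as well. So it is a folding.

*Step 3. Proof of (a).*

By Step 2, $p\approx q$ implies $p\sim q$. Conversely, let $p\sim q$. Then $P_p=P_q$ on the orbit, and hence on $Z$. Proposition 3.1 gives $\alpha(p)=\alpha(q)$, and the same proposition for the opposite quiver gives $\beta(p)=\beta(q)$. So $p\approx q$.

Consider now any folding whose equivalent points in $\Sigma_0$ have equal values of $P$ at $a$. By (2.2), these equalities propagate from level to level, in both directions. This folding therefore refines $\sim$.

*Step 4. Proof of (b) and (c).*

If $p\sim q$, then $a_{p^+}/a_{q^+}=a_q/a_p$ by (2.1). So $Z_a$ contains $\varphi^{2t}a$ for every $t\in\mathbb Z$, and in particular $Z\subset Z_a$. The $d$ cocharacters $n_C$, for $C\subset\Sigma_0$, are linearly independent. By Step 1, $\dim Z\ge d$. Hence $Z=Z_a$.

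The closure in (b) lies in $Z_a$. It contains the closure of the orbit under $\varphi^{sN}$, which is $Z$. This proves (b).

The frieze $\varphi a$ has limit $\ell_\infty\circ\sigma$, so it is nondegenerate, and it defines the same relation $\sim$. Passing from $a$ to $\varphi a$ inverts the positive ratios $a_p/a_q$ for $p\sim q$. This gives (c). ∎

*Proof of Theorem 1.1.* By Corollary 3.3, Theorem 5.1 applies to the unit frieze. By (2.1), two $\tau$-orbits contain equivalent points exactly when their sequences $a_i(t)a_i(t+1)$ agree up to a shift. Since $\sim$ is a folding, the number of such sequences is the number of classes in $\Sigma_0$. ∎

### 5.2. Examples

A partition of the points of $Q$ is *equitable* if any two points in the same block are joined to each block by the same number of edges, disregarding orientation.

**Corollary 5.2.**

(a) *If the only equitable partition of $Q$ is the partition into singletons, then $X(Q)=\mathbb C^n$.*

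(b) *Suppose that every point of $Q$ is a source or a sink. Let $\Pi$ be the coarsest equitable partition separating the sources from the sinks. Then $X(Q)$ is the linear subspace of $\mathbb C^n$ consisting of the vectors which are constant on the blocks of $\Pi$.*

*Proof.* (a) A folding induces an equitable partition of the $\tau$-orbits. Distinct points of one orbit have different slopes, so the only folding is the trivial one.

(b) Multiply the values of $\alpha$ at the sinks of $Q$ by $\lambda^{-1/2}$, and those of $\beta$ by $\lambda^{1/2}$. Both resulting vectors are positive eigenvectors of the adjacency matrix of the underlying graph, so they are proportional. Thus the sources form one level and the sinks form the next, and we may take the initial slice as $\Sigma_0$.

The foldings are then the equitable partitions separating sources from sinks. For each of them, the unit frieze is constant on the classes, by induction using (2.1). Now apply Theorem 5.1. ∎

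**Example 5.3.** Let $Q$ be any orientation of a wild star-shaped tree with three arms of different lengths, such as $E_{10}$. By Corollary 5.2(a), $X(Q)=\mathbb C^n$. So the $n$ sequences of its unit frieze are algebraically independent.

**Example 5.4.** Let $Q$ have three sources and three sinks, the numbers of arrows between them being given by the magic square
$$\begin{pmatrix}2&7&6\\9&5&1\\4&3&8\end{pmatrix}.$$
No automorphism of $Q$ moves a point. Nevertheless, $X(Q)$ is a plane in $\mathbb C^6$ by Corollary 5.2(b). Symmetries of the quiver therefore do not account for all relations.

**Example 5.5.** Let $Q$ be $1\rightrightarrows2\rightrightarrows3$. The points $(1,1)$ and $(3,0)$ are twins, and the unit frieze takes the values $2$ and $1$ on them. The orbit of $2$ has a different valency from the other two orbits, so $d=2$. Since $x_{(1,1)}=(1+x_2^2)/x_1$, the frieze variety is the union of the two quadrics
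$$1+x_2^2=2x_1x_3\qquad\text{and}\qquad 2(1+x_2^2)=x_1x_3.$$

## 6. Invariant functions and dense orbits

*Proof of Theorem 1.2.* By [ASS], $f^2$ is direct and is induced by an automorphism of $\Gamma$. Some power of this automorphism preserves each $\tau$-orbit. It then shifts adjacent orbits by the same amount, so it is a power of $\tau$. Hence $f^r=\varphi^s$ for some $r>0$ and some even $s\ne0$.

If $p$ and $q$ are twins, then $x_px_{p^+}=x_qx_{q^+}$. So $\varphi$ inverts $x_p/x_q$, and $f^r$ fixes it.

Let $U$ be the set of positive friezes $a$ satisfying the following two conditions:

- $B(\ell_{\Sigma_0})<0$;
- $P_p(a)\ne P_q(a)$ whenever $p,q\in\Sigma_0$ have the same slope and are not twins.

In the second condition, $P_p$ and $P_q$ are distinct monomials in a common cluster. So $U$ is a nonempty open subset of $\mathbb R_{>0}^n$. In particular, it is Zariski dense and contains rational points. By Corollary 3.3 and Theorem 5.1(a), each $a\in U$ is nondegenerate, and its relation $\sim$ is the twin relation.

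If no two distinct points are twins, then $Z_a=Y$ for $a\in U$. By Theorem 5.1(b), every point of $U$ then has a dense $f$-orbit.

Finally, let $F$ be a rational function fixed by a nonzero power of $f$. It is fixed by a nonzero even power of $\varphi$. By Theorem 5.1(b), $F$ is constant on $Z_a$ for every $a\in U$ at which it is defined. These points are dense. Hence $F$, written in the cluster of $\Sigma_0$, is unchanged when the variables in any one twin class are multiplied by a common scalar. It is therefore a rational function of the ratios of twins. ∎

The Zariski dense orbit conjecture predicts that a dominant rational self-map of a variety over $\overline{\mathbb Q}$ either fixes a nonconstant rational function or has an algebraic point with a dense orbit.

**Corollary 6.1.** *The Zariski dense orbit conjecture holds for every cluster automorphism $f$ of a wild acyclic cluster algebra.*

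*Proof.* If $f$ has infinite order and no two distinct points are twins, Theorem 1.2 provides a rational point with a dense orbit. Otherwise some nonconstant rational function has a finite $f$-orbit. One of the elementary symmetric functions of this orbit is nonconstant, and it is fixed by $f$. ∎

## References

[ASS] I. Assem, R. Schiffler and V. Shramchenko, Cluster automorphisms, *Proc. London Math. Soc.* 104 (2012), 1271–1302.

[BFZ] A. Berenstein, S. Fomin and A. Zelevinsky, Cluster algebras III: Upper bounds and double Bruhat cells, *Duke Math. J.* 126 (2005), 1–52.

[CK] P. Caldero and B. Keller, From triangulated categories to cluster algebras II, *Ann. Sci. École Norm. Sup.* 39 (2006), 983–1009.

[GKQR] A. Grigorev, K. C. Kalidindi, A. Quintero Santander and R. Roeder, Complex dynamics perspective for birational maps of the plane arising from cluster algebra mutations, arXiv:2607.08125.

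[IS] K. Igusa and R. Schiffler, Frieze varieties are invariant under Coxeter mutation, *Contemp. Math.* 761 (2021).

[KS] M. Kontsevich and Y. Soibelman, Affine structures and non-Archimedean analytic spaces, in *The unity of mathematics*, Progr. Math. 244, Birkhäuser, 2006, 321–385.

[LLMSS] K. Lee, L. Li, M. Mills, R. Schiffler and A. Seceleanu, Frieze varieties: a characterization of the finite-tame-wild trichotomy for acyclic quivers, *Adv. Math.* 367 (2020), 107130.

[LS] K. Lee and R. Schiffler, Positivity for cluster algebras, *Ann. of Math.* 182 (2015), 73–125.

[MaS] D. Maclagan and B. Sturmfels, *Introduction to tropical geometry*, Grad. Stud. Math. 161, Amer. Math. Soc., 2015.

[MeS] A. Medvedev and T. Scanlon, Invariant varieties for polynomial dynamical systems, *Ann. of Math.* 179 (2014), 81–177.

[PT] J. A. de la Peña and M. Takane, Spectral properties of Coxeter transformations and applications, *Arch. Math.* 55 (1990), 120–134.

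[R] C. M. Ringel, The spectral radius of the Coxeter transformations for a generalized Cartan matrix, *Math. Ann.* 300 (1994), 331–339.
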